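\documentclass[11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}

\newcommand{\oo}{{\mathcal O}}
\newcommand{\UU}{{\mathcal U}}
\newcommand{\A}{{\bf A}}
\newcommand{\PP}{{\bf P}}
\newcommand{\Q}{{\bf Q}}
\newcommand{\Z}{{\bf Z}}
\newcommand{\Sep}{{\sf Sep}}
\newcommand{\Div}{{\sf Div}}
\newcommand{\Amp}{{\sf Amp}}
\newcommand{\CC}{{\sf C}}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Cl}{Cl}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\rk}{rk}

\newtheorem{Th}{Theorem}
\swapnumbers
\newtheorem{lemma}{Lemma}[subsection]
\newtheorem{thm}[lemma]{Theorem}
\newtheorem{prop}[lemma]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[lemma]{Definition}
\theoremstyle{remark}
\newtheorem{ex}[lemma]{Example}
\newtheorem{para}[lemma]{}

\begin{document}
\title{Shrinking to separate}
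\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $X$ be a normal scheme, or a normal algebraic stack, of finite type over a field or over $\Z$. We construct a morphism $h$ from $X$ to a quasi-compact separated scheme $E$ such that every morphism from $X$ to a separated scheme factors through an open neighbourhood of $h(X)$. Thus $X$ always has a largest separated quotient, the subspace $h(X)$ of $E$. It has a separated envelope, in the sense of Ferrand and Kahn, exactly when this subspace has a smallest neighbourhood. The same holds for the quotient of a normal variety by an arbitrary group.

If the targets are required to carry an ample family of line bundles, then in positive characteristic the analogous statement holds for every finite diagram of schemes of finite type. Both results come from a finiteness theorem for line bundles, proved by a zero estimate on a Picard variety. Two examples show that the first result fails for non-normal schemes, and for targets which are algebraic spaces.

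\medskip
\noindent{\sc R\'esum\'e.} Tout sch\'ema, ou champ alg\'ebrique, normal et de type fini sur un corps ou sur $\Z$ a un plus grand quotient s\'epar\'e, qui est un sous-espace d'un sch\'ema. Pour les buts divisoriels, l'\'enonc\'e s'\'etend en caract\'eristique positive \`a tout diagramme fini de sch\'emas de type fini. Deux contre-exemples marquent les limites du premier r\'esultat.
\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}

\subsection{} Does a scheme $X$ have a \emph{separated envelope}, that is, a morphism to a separated scheme through which all such morphisms factor uniquely? {\sc Ferrand} and {\sc Kahn} \cite{FK15} treat the case where the envelope is a local isomorphism, which they call a separator. They show that a normal scheme of finite type has a separator outside a closed subset of codimension at least $2$ \cite[6.1.1]{FK15}. They also conjecture that an envelope exists once some modification of $X$ has a separator \cite[3.2.3]{FK15}. For a quotient stack $[X/G]$, the question becomes the existence problem for \emph{categorical quotients}.

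One obstruction is visible already for smooth threefolds. The natural candidate may be a morphism $X\to\A^3$ whose image is the complement of a line together with one point of that line (Example \ref{exshrink}). Any other point of the line can then be deleted from the target, and no choice is final. So one must be allowed to shrink the target around the image. Our main result is that, for normal objects, nothing else is needed.

\begin{Th}[\ref{tnormal}, \ref{conseq} and \ref{puniv}]\label{T1}
Let $k$ be a field or a finitely generated ring, and let $X$ be a normal scheme, or a normal algebraic stack, of finite type over $k$. There exist a quasi-compact separated $k$-scheme $E$ and a morphism $h:X\to E$, with $\oo_E=h_*\oo_X$, such that every morphism from $X$ to a separated $k$-scheme factors through an open neighbourhood of $h(X)$. Moreover:
\begin{enumerate}
\item the locally ringed space $h(X)$ is universal for morphisms from $X$ to subspaces of separated schemes;
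\item $X$ has a separated envelope if and only if $h(X)$ has a smallest open neighbourhood in $E$, and that neighbourhood is then the envelope.
\end{enumerate}
The same statements hold for invariant morphisms and invariant functions when an arbitrary group acts on a normal $k$-scheme of finite type.
\end{Th}

No condition is put on the stabilizers, on the class group, or on the finite generation of rings of invariants. In return, $E$ need not be noetherian.

\subsection{} If one keeps only the targets which have enough line bundles, normality can be dropped and the group can be replaced by any relation. These targets include all quasi-projective schemes and all smooth separated varieties.

\begin{Th}[\ref{tdiv}]\label{T2}
Let $d_0,d_1:R\to X$ be morphisms of schemes of finite type over a field. In characteristic $0$, assume that $X$ is seminormal and that $R$ is reduced. There is a morphism $h:X\to E$, with $hd_0=hd_1$, to a quasi-compact separated scheme having an ample family of line bundles, such that every other morphism with these properties factors through an open neighbourhood of $h(X)$. The same holds with ``an ample line bundle'' in place of ``an ample family''.
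\end{Th}

In positive characteristic, every finite diagram of schemes of finite type therefore has a universal cocone among the subspaces of such schemes.

\subsection{} The usual existence theorems for quotients, such as \cite{KM97} and \cite{AHH23}, require much of the action and give much more than a universal property. Outside their range, the results we know are the following. {\sc A'Campo-Neuen} and {\sc Hausen} studied subtorus actions on toric varieties and prevarieties. They proved that the categorical quotient exists if the subtorus has codimension at most $2$, and found the obstruction described above in codimension $3$ \cite{AH00a}. In the toric case they also treated quasi-projective and divisorial targets \cite{AH00b,AH02}. The idea of accepting a dense constructible subset as a quotient is due to {\sc Bia{\l}ynicki-Birula} \cite{BB01}, and {\sc Celik} \cite{Cel09} showed that it succeeds for an example of \cite{AH00a}.

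The closest work is that of {\sc Arzhantsev}, {\sc Celik} and {\sc Hausen} \cite{ACH13}. They consider \emph{factorial} actions, for which each invariant hypersurface is the zero set of an invariant function. For these they obtain a constructible quotient when the invariants are finitely generated, and a criterion for the quotient to be a variety. Our Proposition \ref{pcrit} adapts their argument.

\subsection{} The substance of the proof is that every situation becomes factorial, as far as is needed, on the members of one finite open covering. To an open set $U$ and a point $x\in U$ we attach the group $G(U,x)$ of line bundles $M$ such that both $M$ and $M^{-1}$ have a section over $U$ which does not vanish at $x$. This group grows as $U$ shrinks. We have to show that, up to torsion, it stops growing, uniformly in $x$.

The theorem of the base controls its image in the N\'eron--Severi group. That theorem is put to a similar use by {\sc W{\l}odarczyk} \cite{Wlo99} and {\sc Benoist} \cite{Ben13} in their work on maximal quasi-projective open subsets. The difficulty is the intersection of $G(U,x)$ with the Picard variety, which in general is neither closed nor of finite rank. We show that it has \emph{bounded rank modulo an algebraic subgroup which it contains}. The argument belongs to the family of zero estimates \cite{MW81}. Indeed, $r$ independent line bundles give about $m^r$ points in a jumping locus whose number of components is $O(m^c)$, with $c$ independent of $U$ and $x$.

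\subsection{} Theorem \ref{T1} admits neither of its two most natural extensions.

\begin{Th}[\ref{exnn} and \ref{exsp}]\label{T3}
Let $k$ be algebraically closed of characteristic $0$.
\begin{enumerate}
\item There is an integral $k$-scheme of finite type and of dimension $3$, with smooth normalization, for which no morphism $h$ as in Theorem \ref{T1} exists.
\item There is a normal integral $k$-scheme of finite type and of dimension $4$ for which no such $h$ exists if $E$ and the other targets are allowed to be separated algebraic spaces.
\end{enumerate}
\end{Th}

We do not know whether there are such examples in positive characteristic, nor whether Theorem \ref{T1} holds over every excellent ring.

\medskip
The text is arranged as follows.
\begin{itemize}
\item \S\ref{s2} defines envelope germs and reduces their existence to a finiteness property of a family of open sets.
\item \S\ref{s3} establishes this property on smooth varieties. It contains the zero estimate.
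\item \S\ref{s4} deduces Theorem \ref{T1}, by flattening and by taking norms.
\item \S\ref{s5} deduces Theorem \ref{T2}, by descent.
\item \S\ref{s6} gives the counterexamples.
\item Appendix \ref{sA} proves two elementary lemmas used in \S\ref{s3}.
\end{itemize}

\medskip
{\it Schemes and morphisms are over a noetherian ring $k$. Normal schemes are assumed neither connected nor separated. A \emph{subspace} of a scheme $Z$ is any subset, with the induced topology and the restriction of the sheaf $\oo_Z$. If $s$ is a function or a section of a line bundle on $U$, then $U_s$ denotes the open set where $s$ does not vanish.}

\section{Envelope germs}\label{s2}

\subsection{Definition and first properties}

\begin{para}
Let $X$ be a scheme of finite type. A \emph{relation} on $X$ is a pair of morphisms $d_0,d_1:R\to X$, where the scheme $R$ is reduced or noetherian. No further axiom is imposed, and $R$ may be empty. A morphism $g:X\to Z$ is \emph{invariant} if $gd_0=gd_1$. An open set $U$ is invariant if $d_0^{-1}U=d_1^{-1}U$. In that case $\oo(U)^R$ denotes the ring of functions $\varphi$ on $U$ with $d_0^*\varphi=d_1^*\varphi$.

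For such a $\varphi$ we have $\oo(U_\varphi)^R=\oo(U)^R[1/\varphi]$. Indeed, if $\psi\in\oo(U)$ is invariant on $U_\varphi$, then $d_0^*\psi-d_1^*\psi$ is killed by a power of $d_0^*\varphi$, by the hypothesis on $R$. Hence, for an invariant morphism $f:X\to Y$, the $\oo_Y$-algebra $(f_*\oo_X)^R$ is quasi-coherent.

We use three classes of targets. The class $\Sep$ consists of the quasi-compact separated schemes. Its subclass $\Div$ consists of those with an ample family of line bundles, which means that the sets $Z_s$ form a basis of the topology. The subclass $\Amp$ consists of those with an ample line bundle. Each class is stable under finite products, and contains every scheme which is affine over one of its members. Let $\CC$ be one of the three.
\end{para}

\begin{defn}\label{dgerm}
An \emph{envelope germ} of $(X,R)$ in $\CC$ is an invariant morphism $h:X\to E$, with $E\in\CC$, such that:
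\begin{enumerate}
\item[(i)] $\oo_E\to(h_*\oo_X)^R$ is an isomorphism;
\item[(ii)] for every invariant $g:X\to Z$ with $Z\in\CC$, there are an open neighbourhood $\Omega$ of $h(X)$ and a morphism $\bar g:\Omega\to Z$ with $g=\bar gh$.
\end{enumerate}
\end{defn}

For given $\Omega$ the morphism $\bar g$ is unique, since $h$ is schematically dominant and $Z$ is separated. If $\CC=\Sep$, property (ii) extends to all separated schemes $Z$, because $g(X)$ lies in a quasi-compact open subset.

\begin{prop}\label{puniv}
Let $h:X\to E$ be an envelope germ in $\CC$.
\begin{enumerate}
\item[(i)] Every invariant morphism from $X$ to a subspace of a member of $\CC$ factors uniquely through the subspace $h(X)$.
\item[(ii)] Let $\CC=\Sep$. There is a universal invariant morphism from $X$ to a separated scheme if and only if $h(X)$ has a smallest open neighbourhood $\Omega$. It is then $X\to\Omega$.
\item[(iii)] Let $\CC=\Sep$. There is a universal invariant morphism among those with separated target of finite type if and only if this $\Omega$ exists and is of finite type.
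\end{enumerate}
\end{prop}

\begin{proof}
(i) A morphism to a subspace of $Z$ is a morphism $g:X\to Z$ with image in that subspace. The restriction of $\bar g$ to $h(X)$ is a factorization. It is unique because $X\to h(X)$ is surjective and $\oo_E|_{h(X)}$ injects into the direct image of $\oo_X$.

(ii) The condition is sufficient by the definition. Conversely, let $q:X\to Y$ be an invariant morphism to a separated scheme through which all invariant morphisms to members of $\Sep$ factor. Write $q=\alpha h$ with $\alpha:\Omega\to Y$. If $\Omega'$ is a quasi-compact open neighbourhood of $h(X)$, we can write $h=\beta q$ with $\beta:Y\to\Omega'$. By uniqueness, $\beta\alpha$ is the inclusion of $\Omega$ in $E$. So $\Omega\subset\Omega'$. Such sets $\Omega'$ are cofinal among the neighbourhoods, since $h(X)$ is quasi-compact.

(iii) Each member of $\Sep$ is a projective limit of separated schemes of finite type \cite[C.7, C.9]{TT90}. A morphism which is universal for the latter is thus universal for $\Sep$, and the proof of (ii) applies.
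\end{proof}

\subsection{A criterion for existence}

\begin{defn}
A family $\UU$ of invariant open subsets of $X$ is \emph{finitely generated} if it has members $U_1,\dots,U_n$ such that every $U\in\UU$ is a union of sets $(U_i)_\varphi$ with $\varphi\in\oo(U_i)^R$.
\end{defn}

We attach to each class $\CC$ the family $\UU_\CC$ of the open sets $g^{-1}(Z')$, where $g:X\to Z$ is invariant and $Z\in\CC$. For $\Sep$, the set $Z'$ runs through the affine open subsets of $Z$. For $\Div$ and $\Amp$, it runs through the sets $Z_s$. Taking products of targets shows that $\UU_\CC$ is stable under finite intersections.

\begin{prop}\label{pcrit}
If $\UU_\CC$ is finitely generated, then $(X,R)$ has an envelope germ in $\CC$.
\end{prop}

\begin{proof}
Let $U_i=g_i^{-1}(Z_i')$ be generators, with $g_i:X\to Z_i$. Consider $f=(g_i):X\to Y=\prod Z_i$ and put
$$E=\Spec_Y (f_*\oo_X)^R .$$
Then $E\in\CC$, and the canonical morphism $h:X\to E$ is invariant. It satisfies \ref{dgerm}\,(i), because taking invariants commutes with localization.

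A function $\varphi\in\oo(U_i)^R$ is a function on the inverse image of $Z_i'$ in $E$. So each $(U_i)_\varphi$, and hence each member of $\UU_\CC$, is the inverse image of an open subset of $E$. Let $g:X\to Z$ be invariant, with $Z\in\CC$, and let $(Z_\lambda)$ be an affine open covering of $Z$. Each $g^{-1}(Z_\lambda)$ is a union of members of $\UU_\CC$, so it equals $h^{-1}(\Omega_\lambda)$ with $\Omega_\lambda$ open. The homomorphism
$$\oo(Z_\lambda)\longrightarrow\oo(h^{-1}\Omega_\lambda)^R=\oo(\Omega_\lambda)$$
defines a morphism $\Omega_\lambda\to Z_\lambda$ which factors $g$. These morphisms agree on the overlaps, as $h$ is schematically dominant and $Z$ is separated. They define $\bar g$ on $\bigcup\Omega_\lambda$.
\end{proof}

\begin{lemma}\label{lfield}
Suppose that $k$ is a field and that $R$ is of finite type. Let $K/k$ be a field extension. If the family $(U_K)_{U\in\UU}$ is finitely generated, so is $\UU$.
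\end{lemma}

\begin{proof}
Let $\mathcal I$ be the ideal of the reduced complement of $U$. If $\varphi$ is invariant on $U_{i,K}$ and $(U_{i,K})_\varphi\subset U_K$, then a power of $\varphi$ is an invariant section of $\mathcal I_K$. By flatness, this power is a $K$-linear combination of invariant sections $\psi$ of $\mathcal I$ over $U_i$. The sets $(U_i)_\psi$ lie in $U$, and their inverse images cover $(U_{i,K})_\varphi$.
\end{proof}

\begin{ex}
Let a connected unipotent group $G$ act linearly on $\A^n$, over an algebraically closed field. An invariant hypersurface has an invariant equation. So $\UU_\Sep$ is generated by $\A^n$, and $E=\Spec\oo(\A^n)^G$. In {\sc Nagata}'s example \cite{Nag60} this graded ring is not finitely generated, and the local ring of $E$ at $h(0)$ is therefore not noetherian.
\end{ex}

\section{A finiteness theorem}\label{s3}

\subsection{Statement and notation}

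\begin{para}\label{setting}
Until \S\ref{sarith}, the field $k$ is algebraically closed and uncountable, and points are closed points. Let $d_0,d_1:Q\to P$ be morphisms of smooth projective schemes. These need not be connected, and $Q$ may be empty. Let $V\subset P$ and $R\subset Q$ be dense open subsets with $d_i(R)\subset V$. Then $R$ is a relation on $V$.

Choose a point on each component of $P$. Let $\Pi$ be the group of isomorphism classes of pairs $(M,\theta)$, where $M$ is a line bundle on $P$ trivialized at these points, and $\theta:d_0^*M|_R\to d_1^*M|_R$ is an isomorphism. We write $\Pi$ additively and omit $\theta$ from the notation. A section $s$ of $M$ over an invariant open set is \emph{invariant} if $\theta(d_0^*s)=d_1^*s$. An open subset of $V$ is \emph{divisorial} if it equals $V_s$ for an invariant section $s$, over $V$, of some $M\in\Pi$.

Theorem \ref{T1} uses only the case $Q=\emptyset$. Then $\Pi=\Pic(P)$, and the complement of any divisor of $V$ is divisorial.
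\end{para}

\begin{thm}\label{tfin}
Every family of divisorial open subsets of $V$ which is stable under finite intersections is finitely generated.
\end{thm}

\begin{para}
Send $(M,\theta)$ to the N\'eron--Severi class of $M$ together with the divisor of $\theta$, which is supported on $Q\smallsetminus R$. This is a homomorphism from $\Pi$ to a finitely generated group. Its kernel consists of the pairs for which $M$ is algebraically trivial and $\theta$ is an isomorphism on all of $Q$. These pairs are parametrized by a commutative algebraic group, an extension of $\ker(d_0^*-d_1^*:\Pic^0_P\to\Pic_Q)$ by the torus ${\bf G}_m^{\pi_0(Q)}$.

Let $J$ be the reduced neutral component of this group; we identify it with its group of points. There is a universal pair $(\mathcal N,\vartheta)$, with $\mathcal N$ a line bundle on $P\times J$, and $\Pi/J$ is finitely generated. Put
$$d=\dim P,\qquad e=\dim J,\qquad c=\rk(\Pi/J)+d(e+1).$$

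Let $U\subset V$ be an invariant open set and let $x\in U$. We introduce:
\begin{itemize}
\item the monoid $C(U,x)$ of those $M\in\Pi$ which have an invariant section over $U$ not vanishing at $x$;
\item the group $G(U,x)=C(U,x)\cap-C(U,x)$;
\item the largest closed connected subgroup $A(U,x)$ of $J$ contained in $G(U,x)$. It exists because the sum of two such subgroups is another one.
\end{itemize}
All three increase when $U$ is replaced by a smaller invariant neighbourhood of $x$.
\end{para}

\subsection{Counting components} Fix $U$ and $x$. Let $D$ be the sum of the prime divisors of $P$ contained in $\overline U\smallsetminus U$. For $m\geq1$, let $S_m$ be the set of those $N\in J$ for which $N(mD)$ has a section over $P$ whose restriction to $U$ is invariant and does not vanish at $x$. Then
$$S_m\subset S_{m+1},\qquad S_m+S_{m'}\subset S_{m+m'},\qquad \bigcup_m S_m=J\cap C(U,x).$$
For the last equality, one extends a section by $0$ on the components of $P$ which do not meet $U$.

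\begin{lemma}\label{lcount}
The set $S_m$ is the union of $O(m^{d(e+1)})$ irreducible locally closed subsets of $J$, which we call its \emph{pieces}. Locally on each piece, a section as in the definition of $S_m$ can be chosen to depend algebraically on $N$.
\end{lemma}

The implied constant depends on $U$, but the exponent does not.

\begin{proof}
Cover $J$ by finitely many affine open sets. It suffices to treat $S_m\cap T$ for one of them, $T$. An ample line bundle on $P$ remains ample on $P\times T$. So $\mathcal N^{-1}$ has a presentation there by vector bundles pulled back from $P$. Dualizing it gives a sequence
$$0\longrightarrow\mathcal N\longrightarrow\mathcal E_T\stackrel{\beta}{\longrightarrow}\mathcal E'_T,$$
with $\mathcal E,\mathcal E'$ vector bundles on $P$, which is exact on each fibre $P\times\{t\}$.

Let $R'$ be a dense affine open subset of the inverse image of $U$ in $R$. On the affine scheme $R'\times T$, the subbundle $d_0^*\mathcal N$ of $d_0^*\mathcal E_T$ is a direct summand. Hence $\vartheta$ extends there to a homomorphism $\Theta:d_0^*\mathcal E_T\to d_1^*\mathcal E_T$.

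Put $H_m=H^0(P,\mathcal E(mD))$. Its dimension $n$ is $O(m^d)$. For $t\in T$ define a linear map
\begin{align*}
\Phi(t):H_m&\longrightarrow H^0(P,\mathcal E'(mD))\oplus H^0(R',d_1^*\mathcal E),\\
s&\longmapsto(\beta_ts,\ \Theta_t d_0^*s-d_1^*s).
\end{align*}
Its kernel is the space of sections of $\mathcal N_t(mD)$ which are invariant on $U$. Let $\varepsilon:H_m\to\mathcal E\otimes k(x)$ be evaluation at $x$. Then $t\in S_m$ if and only if $\rk(\Phi(t),\varepsilon)>\rk\Phi(t)$.

By the K\"unneth formula, $\beta$ and $\Theta$ are finite sums of homomorphisms independent of $t$, multiplied by functions on $T$. Choose a closed embedding of $T$ in an affine space, with these functions among the coordinates. This embedding does not depend on $m$, and $\Phi(t)$ is an affine linear function of the coordinates. In particular we may replace the target of $\Phi$ by a finite-dimensional subspace.

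For $0\leq j<n$, the closed set $T_j=\{\rk\Phi\leq j\}$ is thus defined in $T$ by polynomials of degree at most $n$. By Lemma \ref{lbez} it has at most $n^e\deg T$ irreducible components. Now
$$S_m\cap T=\bigcup_{j<n}\ T_j\cap\{\rk(\Phi,\varepsilon)>j\},$$
and the term of index $j$ is open in $T_j$. Here we may first replace $\varepsilon$ by one of its coordinates. Indeed, after refining the affine covering of $J$ once and for all, we may assume that some fixed coordinate of $\mathcal E\otimes k(x)$ is non-zero on the line $\mathcal N_t\otimes k(x)$ for every $t\in T$. With this choice $\rk(\Phi,\varepsilon)\leq\rk\Phi+1$, so $\Phi$ has rank exactly $j$ on the term of index $j$.

Take as pieces the irreducible components of these terms. There are at most $n^{e+1}\deg T$ of them. On a piece, with its reduced structure, $\Phi$ has constant rank. Its kernels therefore form a vector bundle, and the local sections of this bundle give the second assertion.
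\end{proof}

\subsection{Boundedness and semicontinuity}

\begin{prop}\label{pbound}
The group $G(U,x)/A(U,x)$ has rank at most $c$.
\end{prop}

\begin{proof}
We drop $(U,x)$ from the notation. Let $N_1,\dots,N_r\in G\cap J$ be linearly independent over $\Z$ modulo $A$. We must show that $r\leq d(e+1)$. Choose $\mu$ such that all the $N_i$ lie in $S_\mu$. The $(m+1)^r$ points
$$N_a=a_1N_1+\dots+a_rN_r,\qquad 0\leq a_i\leq m,$$
lie in $S_{r\mu m}$, and they are pairwise distinct modulo $A$.

Let $S$ be a piece of $S_{r\mu m}$ which contains $N_a$. Since $S\subset C$ and $-N_a\in C$, the monoid $C$ contains $S-N_a$. This set is irreducible, locally closed, and contains $0$. By Lemma \ref{lmon}, the monoid it generates is a closed connected subgroup of $J$. That subgroup lies in $C$, hence in $G$, hence in $A$. Thus $S\subset N_a+A$.

Consequently no piece contains two of the points $N_a$. Lemma \ref{lcount} gives $(m+1)^r=O(m^{d(e+1)})$, and the bound follows.
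\end{proof}

For a subgroup $G$ of $\Pi$, we regard $G_\Q=G\otimes\Q$ as a subspace of $\Pi\otimes\Q$.

\begin{prop}\label{psemi}
For all $x'$ in a neighbourhood of $x$ in $U$, we have $A(U,x)\subset A(U,x')$ and $G(U,x)_\Q\subset G(U,x')_\Q$.
\end{prop}

\begin{proof}
The irreducible variety $A=A(U,x)$ is covered by the pieces of the sets $S_m$, which are countable in number. As $k$ is uncountable, one piece contains a dense open subset $A^\circ$ of $A$. After shrinking $A^\circ$, we have an algebraic family $(s_N)_{N\in A^\circ}$ of invariant sections over $U$ with $s_N(x)\neq0$.

Fix $N_0\in A^\circ$, and let $x'\in U$ satisfy $s_{N_0}(x')\neq0$. Then $s_N(x')\ne0$ for all $N$ in a dense open subset of $A$. Each element of $A$ is a sum of two elements of this subset. So $A\subset C(U,x')$, which proves the first inclusion.

By \ref{pbound}, the space $G(U,x)_\Q$ is spanned by $A$ and finitely many elements $M_i\in G(U,x)$. Choose invariant sections of the $\pm M_i$ over $U$ which do not vanish at $x$. They do not vanish near $x$, and this proves the second inclusion.
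\end{proof}

\subsection{Proof of Theorem \ref{tfin}}\label{sproof} Let $\UU$ be the family. Put
$$\rho(U,x)=(c+1)\dim A(U,x)+\rk\big(G(U,x)/A(U,x)\big).$$
By \ref{pbound} this integer is bounded. The same proposition gives the following property. If two pairs have groups satisfying $A\subset A'$ and $G_\Q\subset G'_\Q$, then $\rho\leq\rho'$, and equality forces $A=A'$ and $G_\Q=G'_\Q$.

By \ref{psemi}, the sets $\{x\in U:\rho(U,x)\geq j\}$ are therefore open. For each $j$, their union over $U\in\UU$ is a finite union, because $V$ is noetherian. Only finitely many $j$ matter. We obtain $U_1,\dots,U_n\in\UU$ such that, for each point $x$ lying in a member of $\UU$, the maximum of $\rho(U,x)$ over the members $U\ni x$ is attained at some $U_i$.

Let $U=V_s$ belong to $\UU$, where $s$ is an invariant section of $M$. Let $x\in U$, and choose $U_i$ at which the maximum for $x$ is attained. Since $U_i\cap U\in\UU$, we get
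$$G(U_i,x)_\Q=G(U_i\cap U,x)_\Q .$$
The sections $s$ and $s^{-1}$ show that $M\in G(U_i\cap U,x)$. Hence $lM\in G(U_i,x)$ for some $l>0$. So $-lM$ has an invariant section $s'$ over $U_i$ with $s'(x)\neq0$. The product $\varphi=s^ls'$ is an invariant function on $U_i$, and $x\in(U_i)_\varphi\subset U$. \qed

\subsection{An arithmetic variant}\label{sarith}

\begin{prop}\label{parith}
Let $V$ be a normal integral scheme of finite type over $\Z$, with the empty relation. Let $\UU$ be a family of open subsets, stable under finite intersections, whose non-empty members are complements of Weil divisors. Then $\UU$ is finitely generated.
\end{prop}

\begin{proof}
The group $\Cl(V)$ is finitely generated, by a theorem of {\sc Roquette}; see \cite{Kah06}. For $x\in U$, let $C(U,x)$ be the monoid of classes of divisors which are effective on $U$ and whose support avoids $x$. Put $G(U,x)=C(U,x)\cap-C(U,x)$ and $\rho(U,x)=\rk G(U,x)$. The function $\rho$ is bounded, and it is lower semicontinuous in $x$ because $G(U,x)$ is finitely generated.

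Choose the $U_i$ as in \S\ref{sproof}. Let $x\in U\in\UU$, and let $H$ be the reduced complement of $U$. As before, $-lH\in C(U_i,x)$ for some $i$ and some $l>0$. So there is a rational function $\varphi$ such that ${\rm div}(\varphi)-lH$ is effective on $U_i$ and avoids $x$. Then $\varphi\in\oo(U_i)$ and $x\in(U_i)_\varphi\subset U$.
\end{proof}

\section{Normal schemes and stacks}\label{s4}

\subsection{Statement and first reductions}

\begin{thm}\label{tnormal}
Let $k$ be a field or a finitely generated ring, and let $X$ be a normal $k$-scheme of finite type. Let $d_0,d_1:R\to X$ be a relation such that $R$ is reduced and the $d_i$ send maximal points to maximal points. Then $(X,R)$ has an envelope germ in $\Sep$.
\end{thm}

\begin{para}\label{conseq}
This statement, with \ref{puniv}, contains Theorem \ref{T1}. For a scheme, take $R=\emptyset$. For an abstract group $G$, take $R=\coprod_GX$. For a normal stack $\mathcal X$, take a smooth presentation $X\to\mathcal X$ of finite type, and let $R$ be a scheme which is \'etale and surjective over $X\times_{\mathcal X}X$. Then $R$ is smooth over $X$, and morphisms from $\mathcal X$ to a scheme are the same as invariant morphisms from $X$. This covers in particular the actions of algebraic groups.
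\end{para}

\begin{para}
By \ref{pcrit}, it suffices to show that $\UU=\UU_\Sep$ is finitely generated. Consider the equivalence relation on the generic points of $X$ generated by $d_0(r)\sim d_1(r)$, for $r$ maximal in $R$. Each class determines an invariant open and closed subset of $X$. An envelope germ can be constructed separately on each of these subsets, so we may assume that there is a single class.

Let $K$ be the product of the function fields of the components of $X$. Let $L\subset K$ be the subring of elements whose two pull-backs agree at all maximal points of $R$. An element of $L$ which is zero in one factor of $K$ is zero in all of them. So $L$ is a field. It embeds in each factor of $K$, and is therefore finitely generated as a field over the image of $k$. We record two facts.
\begin{enumerate}
\item[(a)] For $U$ non-empty and invariant, $\oo(U)^R=\oo(U)\cap L$, because $R$ is reduced.
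\item[(b)] An invariant morphism $g:X\to Z$ sends all generic points to the same point, and $\Spec K\to Z$ factors through $\Spec L$.
\end{enumerate}
\end{para}

\subsection{A model of the field $L$}

\begin{lemma}\label{lmodel}
There are an integral projective $k$-scheme $\overline Y$ with function field $L$, an open subset $Y\subset\overline Y$, and morphisms
$$X\stackrel{\mu}{\longleftarrow}X'\stackrel{q}{\longrightarrow}Y,$$
with $X'$ reduced, $\mu$ proper birational and $q$ faithfully flat of finite type, which induce the inclusion $L\subset K$. For every invariant morphism $g:X\to Z$ to a separated scheme, there is a morphism $g_Y:Y\to Z$ with $g\mu=g_Yq$.
\end{lemma}

\begin{proof}
Start from any integral projective model of $L$, and take the closure of the graph of the rational map from $X$ to this model. It is proper and birational over $X$. By the flattening theorem \cite[I, 5.2.2]{RG71}, its strict transform $X'$ under a suitable blowing up $\overline Y$ of the model is flat over $\overline Y$. Let $Y$ be the image of $X'$, which is open.

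The generic fibre $X'_L$ of $q$ is reduced, and $Z$ is separated. By (b), the restriction of $g\mu$ to $X'_L$ therefore factors through $\Spec L$. So the two morphisms $X'\times_YX'\to Z$ agree on the generic fibre over $Y$. This fibre is schematically dense, by flatness, and thus they agree everywhere. Faithfully flat descent gives $g_Y$.
\end{proof}

We now choose a proper, surjective and generically finite morphism $p:V\to Y$, with $V$ normal and integral. If $k$ is a finitely generated ring, $V$ is the normalization of $Y$. If $k$ is a field, \cite[4.1, 4.2]{dJ96} gives an alteration $P\to\overline Y$ with $P$ smooth and projective over a finite extension of $k$, and $V$ is the inverse image of $Y$.

For $U=g^{-1}(Z')$ in $\UU$, put $U_Y=g_Y^{-1}(Z')$ and $U_V=p^{-1}(U_Y)$. Since $q^{-1}(U_Y)=\mu^{-1}(U)$, these sets depend only on $U$, and their formation commutes with finite intersections.

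\begin{lemma}\label{lV}
The family $(U_V)_{U\in\UU}$ is finitely generated, for the empty relation on $V$.
\end{lemma}

\begin{proof}
As $Z'$ is affine and $Z$ is separated, the inclusion $Z'\to Z$ is an affine morphism. So is $U_V\to V$. Hence $U_V$ is empty or is the complement of a divisor \cite[IV, 21.12.7]{EGA}. Over a finitely generated ring we apply \ref{parith}. Over a field we extend scalars by \ref{lfield}, and apply \ref{tfin} with $Q=\emptyset$.
\end{proof}

\subsection{Proof of Theorem \ref{tnormal}} Let $U_1,\dots,U_n\in\UU$ give generators in \ref{lV}. We show that their finite intersections generate $\UU$.

Let $x\in U\in\UU$. Choose $x'\in X'$ above $x$ and put $y=q(x')$. Let $U_0$ be the intersection of those $U_i$ which contain $x$. Let $\mathfrak a\subset\oo(U_{0,V})$ be the ideal of functions vanishing outside $U_V$.

Let $v\in p^{-1}(y)$. Then $v\in U_V$, so $v\in(U_{i,V})_\varphi\subset U_V$ for some $i$ and some $\varphi$. This $U_i$ contains $x$. The restriction of $\varphi$ is thus an element of $\mathfrak a$ which does not vanish at $v$. Let $V\to Y''\to Y$ be the Stein factorization of $p$. Functions on $U_{0,V}$ come from $Y''$, which has only finitely many points above $y$. By prime avoidance, some $\varphi\in\mathfrak a$ vanishes at none of these points.

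Let $Y^\nu$ be the normalization of $Y$. The morphism $Y''\to Y^\nu$ is finite and surjective, between normal integral schemes. The norm $\psi\in L$ of $\varphi$ is therefore regular on the part of $Y^\nu$ above $U_{0,Y}$, and its zero set is the image of that of $\varphi$ \cite[II, 6.5]{EGA}. So $\psi$ vanishes at no point above $y$, and it vanishes at every point above $U_{0,Y}\smallsetminus U_Y$.

The normalization of $X'$ maps to $Y^\nu$, and it is proper and birational over $X$. Since $X$ is normal, the pull-back of $\psi$ is a regular function on $U_0$. It is invariant by (a). It does not vanish at $x$, and it vanishes on $U_0\smallsetminus U$. Thus $x\in(U_0)_\psi\subset U$. \qed

\section{Arbitrary relations}\label{s5}

\subsection{Targets with enough line bundles}

\begin{thm}\label{tdiv}
Let $d_0,d_1:R\to X$ be morphisms of schemes of finite type over a field $k$. If $k$ has characteristic $0$, assume that $X$ is seminormal and that $R$ is reduced. Then $(X,R)$ has an envelope germ in $\Div$, and one in $\Amp$.
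\end{thm}

We use the following descent statement.

\begin{para}\label{hdesc}
{\it Let $V\to U$ be a morphism of schemes of finite type over a field, which is a proper surjection followed by a finite open covering. Let $\varphi\in\oo(V)$, and suppose that its two pull-backs to $(V\times_UV)_{\rm red}$ agree. In characteristic $p>0$, some power $\varphi^{p^n}$ comes from $\oo(U)$ {\rm\cite[Theorem 4.1]{BS17}}. In characteristic $0$, if $U$ is seminormal, $\varphi$ itself comes from $\oo(U)$ {\rm\cite[Proposition 4.5]{HJ14}}.}
\end{para}

\begin{proof}[Proof of Theorem \ref{tdiv}]
Let $\UU$ be $\UU_\Div$ or $\UU_\Amp$. By \ref{pcrit} and \ref{lfield}, it suffices to show that $\UU$ becomes finitely generated over an uncountable algebraically closed extension of $k$. We make this base change. In characteristic $0$ it preserves the hypotheses \cite[\S5]{GT80}.

Cover $X$ by finitely many affine open sets, and apply \cite[4.1]{dJ96} to their reduced irreducible components. This gives a morphism $p:V\to X$ of the type considered in \ref{hdesc}, with $V$ dense and open in a smooth projective scheme $P$. The scheme
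$$(V\times_XV)\ \sqcup\ (V\times_{X,d_0}R\times_{d_1,X}V)$$
has two projections to $V$. Cover it by finitely many integral affine subschemes. Compactify each of them projectively, so that both projections extend to morphisms to $P$, and then take alterations. We obtain a smooth projective scheme $Q$ with two morphisms to $P$, and a dense open subset $R'\subset Q$ which surjects onto the scheme above. The data $(P,Q,V,R')$ are as in \ref{setting}.

Let $U=g^{-1}(Z_s)$ be a member of $\UU$. The morphism $gp$ is invariant under $R'$, and every line bundle on $V$ extends to $P$. Hence $p^{-1}(U)$ is divisorial. By \ref{tfin}, the family of these sets has generators $p^{-1}(U_1),\dots,p^{-1}(U_n)$.

Let $\varphi$ be a function on $p^{-1}(U_i)$ which is invariant under $R'$. By \ref{hdesc}, applied to the first summand, a power of $\varphi$ is the pull-back of some $\psi\in\oo(U_i)$. The second summand surjects onto $R$, so $d_0^*\psi-d_1^*\psi$ is nilpotent. In characteristic $0$ it is zero. In positive characteristic it becomes zero after applying a power of Frobenius to $\psi$. In both cases, the set where $\varphi$ does not vanish is $p^{-1}((U_i)_\psi)$ with $\psi\in\oo(U_i)^R$. Since $p$ is surjective, the $U_i$ generate $\UU$.
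\end{proof}

\section{Counterexamples}\label{s6}

Here $k$ is algebraically closed of characteristic $0$. Both examples rest on an infinitesimal condition which forces functions to be constant along a subvariety. This mechanism is familiar from the theory of contractions and of finite quotients; compare \cite[\S3]{Kee99} and \cite{Kol12}. We arrange that almost all of the subvariety is missing from the scheme under study.

\subsection{The common construction}

\begin{para}\label{gadget}
Let $W$ be a smooth variety. Let $F$ and $B$ be smooth irreducible closed subvarieties of codimension $2$, given near each point of $F\cap B$ by
$$F=\{a=b=0\},\qquad B=\{a=u=0\},$$
where $a,b,u$ are part of a system of local coordinates. Let $W_1$ be the blowing up of $W$ along $B$, with the strict transform of $F$ removed. Its image in $W$ is $(W\smallsetminus F)\cup B$.
\end{para}

\begin{lemma}\label{lext}
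Let $g$ be a rational map from $W$ to a separated algebraic space $Z$. If $g$ is regular on $W\smallsetminus F$ and on $W_1$, then it is regular on an open subset $\Omega\subset W$ containing $(W\smallsetminus F)\cup B$.
\end{lemma}

\begin{proof}
We may assume that $Z$ is quasi-compact. It is then affine over a separated algebraic space $Z_0$ of finite type \cite[1.2.2]{CLO12}. If the map to $Z_0$ is regular on $\Omega$, so is the map to $Z$, because $F$ has codimension $2$. So we may assume that $Z$ is of finite type.

Let $\Delta$ be the exceptional divisor of the blowing up, and put $\Delta^\circ=\Delta\cap W_1$. The complement of $\Delta^\circ$ has codimension $2$ in $\Delta$, and $\Delta^\circ\to B$ is smooth and surjective. Above $B\smallsetminus F$, the morphism $g|_{\Delta^\circ}$ factors through $B$. By density and flat descent, it factors everywhere through a morphism $B\to Z$.

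Let $w\in B$. Regularity at $w$ can be checked on an \'etale neighbourhood. So we may assume that $W=\Spec\Lambda$, that $B$ is connected with ideal $I$, and that $B\to Z$ lifts to an affine scheme $Z'$ \'etale over $Z$. The restriction of $g$ to the formal completion of $W_1$ along $\Delta^\circ$ then lifts to $Z'$. We have
$$H^0(\Delta^\circ,\oo_\Delta(-j\Delta))=H^0(\Delta,\oo_\Delta(-j\Delta))=I^j/I^{j+1}\qquad(j\geq0).$$
Hence the ring of functions on this formal scheme is the $I$-adic completion $\hat\Lambda$. We obtain a morphism $\hat g:\Spec\hat\Lambda\to Z$. It agrees with $g$ on the completed local ring of $W_1$ at the generic point of $\Delta$. As the domain $\hat\Lambda$ injects into this ring, $\hat g$ agrees with $g$ generically.

The schematic closure of the graph of $g$ in $W\times Z$ commutes with flat base change. Over $\hat\oo_{W,w}$ it is therefore the graph of $\hat g$. By faithful flatness, its projection to $W$ is an isomorphism over $\Spec\oo_{W,w}$, and so over a neighbourhood of $w$.
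\end{proof}

\begin{ex}\label{exshrink}
Take $W=\A^3$ with coordinates $a,b,u$. Glue $W\smallsetminus F$ and $W_1$ along $W\smallsetminus(F\cup B)$, to get a smooth scheme $T$. By the lemma, $T\to\A^3$ is an envelope germ. Its image $(\A^3\smallsetminus F)\cup\{0\}$ has no smallest neighbourhood, so $T$ has no separated envelope. This is a variant of the example in \cite[\S5]{AH00a}. The blowing up of $T$ along $B\smallsetminus F$ has the separator $W_1$. The conjecture of \cite[3.2.3]{FK15} must therefore be understood in terms of germs.
\end{ex}

\begin{para}\label{principle}
In each of the next two examples we construct a scheme $X$, a point $x_0\in X$, and curves $C_t\subset X$ for $t\in k^\times$, with the following properties.
\begin{enumerate}
\item[(A)] For every morphism $h$ from $X$ to a permitted target, $h(x_0)$ lies in the closure of $h(C_t)$ for all but finitely many $t$.
\item[(B)] For every $t$ there is a morphism $g_t$ from $X$ to a permitted target such that $g_t(x_0)$ does not lie in the closure of $g_t(C_t)$.
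\end{enumerate}
Given $h$, continuity then shows that almost no $g_t$ factors through a neighbourhood of $h(X)$. This will prove Theorem \ref{T3}.
\end{para}

\subsection{A non-normal counterexample}

\begin{ex}\label{exnn}
There is an integral scheme of finite type and of dimension $3$, with smooth normalization, which satisfies (A) and (B) when the permitted targets are the separated schemes.
\end{ex}

Keep $W=\A^3$, and put $\delta=b\,\partial_a+\partial_u$. Let $W^\flat$ be the space $W\smallsetminus F$ with the sheaf of those functions $\varphi$ for which $\delta\varphi$ vanishes on the plane $a=0$. This is a scheme with normalization $W\smallsetminus F$. Indeed, its open subsets $a\neq0$ and $b\neq0$ are affine, with rings
$$k[a^{\pm1},b,u]\qquad\text{and}\qquad k[a^2,a^3,b^{\pm1},u-a/b].$$
The morphism $(a^2,b):W^\flat\to\A^2\smallsetminus\{0\}$ is affine, so $W^\flat$ is separated. Let $X$ be obtained by gluing $W^\flat$ and $W_1$ along their common open subset $a\neq0$. Let $x_0\in W_1$ be a point above the origin, and put
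$$C_t=\{a\neq0,\ b=0,\ u=t\}.$$

\emph{Proof of} (A). By \ref{lext}, $h$ induces a morphism $\bar h$ on an open set $\Omega$ containing $W\smallsetminus F$ and the origin. If a local function $\varphi$ is a pull-back by $\bar h$, then $\delta\varphi$ vanishes on the plane $a=0$ outside $F$. By density it also vanishes on $F$, where $\delta=\partial_u$. So $\bar h$ is constant on $F\cap\Omega$, with value $h(x_0)$. For all but finitely many $t$, the set $\Omega$ contains $(0,0,t)$, and this point lies in the closure of $C_t$.

\emph{Proof of} (B). Let $W^\flat_t$ be the open subset $u\neq t$ of $W^\flat$, and put $Y_t=\Spec\oo(W^\flat_t)$. The morphism $(a^2,b):W_t^\flat\to\A^2\smallsetminus\{0\}$ is affine, by Chevalley's theorem applied to the normalization. Hence $W_t^\flat$ is the open subset of $Y_t$ where $(a^2,b)\neq(0,0)$.

Glue $W^\flat$ and $Y_t$ along $W_t^\flat$, to get a scheme $Z_t$ over $\A^2$. It is separated, since
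$$W_t^\flat\longrightarrow W^\flat\times_{\A^2}Y_t=W^\flat\times_{\A^2}W_t^\flat$$
is the graph of a morphism to a separated scheme. The inclusion of $\oo(W_t^\flat)$ in $k[a,b,u,(u-t)^{-1}]$ defines a morphism from $\{u\ne t\}\subset W$ to $Y_t$. Together with $W\smallsetminus F\to W^\flat$, it gives a morphism $W\smallsetminus\{(0,0,t)\}\to Z_t$, and so a morphism $W_1\to Z_t$. The latter glues with the inclusion of $W^\flat$ to give $g_t:X\to Z_t$. The open set $Y_t$ contains $g_t(x_0)$ and does not meet $g_t(C_t)$. \qed

\subsection{A counterexample for algebraic spaces}

\begin{ex}\label{exsp}
There is a normal integral scheme of finite type and of dimension $4$ which satisfies (A) and (B) when the permitted targets are the separated algebraic spaces.
\end{ex}

Let $\Gamma$ be a smooth connected projective curve of genus at least $2$, with canonical bundle $\omega$. Let $0\to\omega\to\mathcal G\to\oo\to0$ be an extension with non-zero class $\xi\in H^1(\Gamma,\omega)$. Put
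$$W=\Spec_\Gamma\Sym(\mathcal G\oplus\omega).$$
Let $F=\Gamma\times\A^1$ and $B$ be the line subbundles defined by the quotients $\oo$ and $\omega$ of $\mathcal G\oplus\omega$. Write $F_t=\Gamma\times\{t\}$, so that $F\cap B=F_0$ is the zero section.

Over a small affine open set $\Gamma^\circ$, choose linear coordinates on $W$ as follows: $a$ generates $\omega\subset\mathcal G$, $u\in\mathcal G$ lifts $1$, and $b$ generates the second summand. We are in the situation of \ref{gadget}.

We need a third chart, whose role is to force the contraction of $F_0$. Let $D$ be an effective divisor with support $\Gamma\smallsetminus\Gamma^\circ$ and with large multiplicities. Put $W'=\Spec_\Gamma\Sym(\oo(D)^{\oplus3})$, and let $x_1,x_2,x_3$ be the functions given by the canonical section of $\oo(D)$. The formulas
$$a=x_1,\qquad b=x_2,\qquad u=x_1x_3$$
define a birational map $\lambda:W'\to W$ over $\Gamma$. The $x_i$ vanish to high order on the fibres above $D$. So $\lambda$ is a morphism, and it sends these fibres into $F_0$. It follows that $\lambda(W')\cap F=F_0$, and that $\lambda$ maps the zero section onto $F_0$. Since $D$ is ample, the morphism $W'\to W_2=\Spec\oo(W')$ is proper. It contracts the zero section to a point and is an isomorphism elsewhere. The scheme $W_2$ is a normal affine variety.

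Let $X$ be obtained by gluing $W\smallsetminus F$, $W_1$ and $W_2$ along their common open subset, defined by $a\neq0$ above $\Gamma^\circ$. Let $x_0$ be the vertex of $W_2$. Let $C_t$ be the curve $\{a\neq0,\ b=0,\ u=t\}$ in a fixed fibre above $\Gamma^\circ$.

\emph{Proof of} (A). Let $h:X\to E$ be given, and let $\bar h:\Omega\to E$ be the morphism provided by \ref{lext}. The morphism $\bar h\lambda$ factors through $W_2$. So $\bar h$ contracts $F_0$ to the point $z=h(x_0)$. The restriction of $\bar h$ to the formal completion of $W$ along $F_0$ therefore lifts to an affine \'etale neighbourhood of $z$. It is given by functions in
$$\prod_{n\geq0}H^0(\Gamma,\Sym^n(\mathcal G\oplus\omega)).$$
For $n\geq1$, the restriction map $\Sym^n(\mathcal G\oplus\omega)\to\oo$ to $F$ factors through an extension of $\oo$ by $\omega$, namely the quotient by the local sections $b$ and $a^2$. This extension has class $n\xi\neq0$. So the restriction map is zero on global sections.

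Thus $\bar h$ is constant on the formal completion of $F$ along $F_0$, and hence on $F\cap\Omega$. Since $\Gamma$ is proper and $F_0\subset\Omega$, we have $F_t\subset\Omega$ for all but finitely many $t$. The closure of $C_t$ meets $F_t$, which proves (A).

\emph{Proof of} (B). The variety $W$ is a bundle of affine lines, with coordinate $u$, over $\Spec_\Gamma\Sym(\omega\oplus\omega)$. Complete it to a $\PP^1$-bundle $\overline W$. The closure of $F$ is $\Gamma\times\PP^1$, with conormal bundle $\omega^{\oplus2}$.

Blow up $F_t$ in $\overline W$. The strict transform $\widetilde F$ of $\Gamma\times\PP^1$ has conormal bundle $(\omega\boxtimes\oo(1))^{\oplus2}$, which is ample. By {\sc Artin}'s contraction theorem \cite[3.1, 6.2]{Art70}, there is a proper morphism from the blowing up onto an algebraic space $Z_t$ of finite type which contracts $\widetilde F$ to a point $z_t$ and is an isomorphism elsewhere. The space $Z_t$ is separated, being the image of a separated scheme under a proper surjection.

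We obtain a morphism $W\smallsetminus F_t\to Z_t$, and hence morphisms to $Z_t$ from $W\smallsetminus F$, from $W_1$ and from $W'$. The last one contracts the zero section. Its image in $W_2\times Z_t$ is then finite and birational over the normal variety $W_2$, so it factors through $W_2$. This defines $g_t:X\to Z_t$, with $g_t(x_0)=z_t$.

The closure of $C_t$ in $\overline W$ is a line. It meets $\Gamma\times\PP^1$ in a single point, which lies on $F_t$, and it is not tangent to $F$ there. Its strict transform is therefore disjoint from $\widetilde F$. The image of this strict transform is a closed subset of $Z_t$ which contains $g_t(C_t)$ and avoids $z_t$. \qed

\appendix

\section{Two elementary lemmas}\label{sA}

\subsection{Number of components}

\begin{lemma}\label{lbez}
Let $T$ be an irreducible closed subvariety of dimension $e$ of an affine space over an algebraically closed field. A closed subset of $T$ defined by polynomials of degree at most $n$, where $n\geq1$, has at most $n^e\deg T$ irreducible components.
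\end{lemma}

\begin{proof}
This is clear if $e=0$, or if all the polynomials vanish on $T$. Otherwise, cut $T$ by one which does not. By B\'ezout's theorem the components $T_i$ of the intersection, which have dimension $e-1$, satisfy $\sum\deg T_i\leq n\deg T$. We conclude by induction on $e$.
\end{proof}

\subsection{Monoids in an algebraic group}

\begin{lemma}\label{lmon}
Let $J$ be a commutative algebraic group over an algebraically closed field. Let $S\subset J$ be an irreducible locally closed subset containing $0$. Then the monoid generated by $S$ is a closed connected subgroup.
\end{lemma}

\begin{proof}
Let $S^{(n)}$ be the set of sums of $n$ elements of $S$. The closures of these sets are irreducible and increasing. So they are all equal to one closed set $A$ for $n$ large, and $A+A\subset A$. For $a\in A$, the closed subset $a+A$ of $A$ has the same dimension as $A$, hence equals $A$. Thus $A$ is a group. For $n$ large the constructible set $S^{(n)}$ contains a dense open subset of $A$, and so $S^{(2n)}=A$.
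\end{proof}

\renewcommand{\refname}{Bibliography}
\begin{thebibliography}{AHH23}

\bibitem[AH00a]{AH00a} A. A'Campo-Neuen, J. Hausen, \emph{Examples and counterexamples for existence of categorical quotients}, J. Algebra {\bf 231} (2000), 67--85.

\bibitem[AH00b]{AH00b} A. A'Campo-Neuen, J. Hausen, \emph{Quasi-projective reduction of toric varieties}, Math. Z. {\bf 233} (2000), 697--708.

\bibitem[AH02]{AH02} A. A'Campo-Neuen, J. Hausen, \emph{Quotients of divisorial toric varieties}, Michigan Math. J. {\bf 50} (2002), 101--123.

\bibitem[AHH23]{AHH23} J. Alper, D. Halpern-Leistner, J. Heinloth, \emph{Existence of moduli spaces for algebraic stacks}, Invent. Math. {\bf 234} (2023), 949--1038.

\bibitem[Art70]{Art70} M. Artin, \emph{Algebraization of formal moduli II. Existence of modifications}, Ann. of Math. {\bf 91} (1970), 88--135.

\bibitem[ACH13]{ACH13} I. Arzhantsev, D. Celik, J. Hausen, \emph{Factorial algebraic group actions and categorical quotients}, J. Algebra {\bf 387} (2013), 87--98.

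\bibitem[Ben13]{Ben13} O. Benoist, \emph{Quasi-projectivity of normal varieties}, Int. Math. Res. Not. (2013), no.~17, 3878--3885.

\bibitem[BS17]{BS17} B. Bhatt, P. Scholze, \emph{Projectivity of the Witt vector affine Grassmannian}, Invent. Math. {\bf 209} (2017), 329--423.

\bibitem[BB01]{BB01} A. Bia{\l}ynicki-Birula, \emph{Categorical quotients}, J. Algebra {\bf 239} (2001), 35--55.

\bibitem[Cel09]{Cel09} D. Celik, \emph{A categorical quotient in the category of dense constructible subsets}, Colloq. Math. {\bf 116} (2009), 147--151.

\bibitem[CLO12]{CLO12} B. Conrad, M. Lieblich, M. Olsson, \emph{Nagata compactification for algebraic spaces}, J. Inst. Math. Jussieu {\bf 11} (2012), 747--814.

\bibitem[dJ96]{dJ96} A. J. de Jong, \emph{Smoothness, semi-stability and alterations}, Publ. Math. IH\'ES {\bf 83} (1996), 51--93.

\bibitem[EGA]{EGA} A. Grothendieck, J. Dieudonn\'e, \emph{\'El\'ements de g\'eom\'etrie alg\'ebrique} II and IV$_4$, Publ. Math. IH\'ES {\bf 8} (1961) and {\bf 32} (1967).

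\bibitem[FK15]{FK15} D. Ferrand, B. Kahn, \emph{Recoller pour s\'eparer}, arXiv:1510.06588.

\bibitem[GT80]{GT80} S. Greco, C. Traverso, \emph{On seminormal schemes}, Compositio Math. {\bf 40} (1980), 325--365.

\bibitem[HJ14]{HJ14} A. Huber, C. J\"order, \emph{Differential forms in the h-topology}, Algebr. Geom. {\bf 1} (2014), 449--478.

\bibitem[Kah06]{Kah06} B. Kahn, \emph{Sur le groupe des classes d'un sch\'ema arithm\'etique}, Bull. Soc. Math. France {\bf 134} (2006), 395--415.

\bibitem[Kee99]{Kee99} S. Keel, \emph{Basepoint freeness for nef and big line bundles in positive characteristic}, Ann. of Math. {\bf 149} (1999), 253--286.

\bibitem[KM97]{KM97} S. Keel, S. Mori, \emph{Quotients by groupoids}, Ann. of Math. {\bf 145} (1997), 193--213.

\bibitem[Kol12]{Kol12} J. Koll\'ar, \emph{Quotients by finite equivalence relations}, in: Current developments in algebraic geometry, MSRI Publ. {\bf 59}, Cambridge Univ. Press, 2012, 227--256.

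\bibitem[MW81]{MW81} D. Masser, G. W\"ustholz, \emph{Zero estimates on group varieties I}, Invent. Math. {\bf 64} (1981), 489--516.

\bibitem[Nag60]{Nag60} M. Nagata, \emph{On the fourteenth problem of Hilbert}, Proc. Internat. Congress Math. 1958, Cambridge Univ. Press, 1960, 459--462.

\bibitem[RG71]{RG71} M. Raynaud, L. Gruson, \emph{Crit\`eres de platitude et de projectivit\'e}, Invent. Math. {\bf 13} (1971), 1--89.

\bibitem[TT90]{TT90} R. Thomason, T. Trobaugh, \emph{Higher algebraic $K$-theory of schemes and of derived categories}, The Grothendieck Festschrift III, Birkh\"auser, 1990, 247--435.

\bibitem[W{\l}o99]{Wlo99} J. W{\l}odarczyk, \emph{Maximal quasiprojective subsets and the Kleiman--Chevalley quasiprojectivity criterion}, J. Math. Sci. Univ. Tokyo {\bf 6} (1999), 41--47.

\end{thebibliography}
\end{document}
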